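\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\ol}{\overline}

\begin{document}

\title{$\A^1$ Curves on Log K3 Surfaces via Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu determined the genuine log K3 surfaces of type II that carry
infinitely many $\A^1$ curves. We give a short and elementary proof of their
theorem. When the boundary is singular, the curves are simply the $(-1)$-curves
of other compactifications of the same open surface.
\end{abstract}

\maketitle

\section{Introduction}\label{SECINTRO}

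The search for rational curves on K3 surfaces has a counterpart for open
surfaces, in which one looks for curves normalized by the affine line.
X.~Chen and Y.~Zhu \cite{CZ} asked which log K3 surfaces contain infinitely many
such curves, and they settled the question for the following class.

\begin{defn}
An {\em anticanonical pair} $(X,D)$ consists of a smooth projective rational
surface $X$ and a reduced normal crossing divisor $D\in|-K_X|$. It is a
{\em genuine log K3 surface of type II} if moreover
$h^0(\Omega^1_X(\log D))=0$.
\end{defn}

Two pairs are {\em log isomorphic} if their interiors $X\backslash D$ are
isomorphic. A reducible boundary is a cycle $D=D_1+\dots+D_n$ of smooth rational
curves, and its {\em type} is $(\lambda_1,\dots,\lambda_n)$, where
$\lambda_i=D_i^2$. The answer is phrased in terms of five normal forms.

\begin{thm}[{\cite[Theorem 1.3]{CZ}}]\label{THMFORMS}
Up to log isomorphism, a genuine log K3 surface $(X,D)$ of type II falls into one
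of these cases:
\begin{enumerate}
\item[C0.] $D$ is smooth of genus one;
\item[C1.] $D$ is irreducible with one node;
\item[C2.] $n\ge2$, $\lambda_1\ne0,-1$ and $\lambda_2,\dots,\lambda_n\le-2$;
\item[C3.] $n=2$, $\lambda_1\ne-1$ and $\lambda_2=0$;
\item[C4.] $n=2$ and $\lambda_1,\lambda_2>0$.
\end{enumerate}
\end{thm}

Our purpose is to give a simple proof of their main result.

\begin{thm}[{\cite[Theorem 1.4]{CZ}}]\label{THMMAIN}
The set of $\A^1$ curves on a genuine log K3 surface of type II is countably
infinite if and only if the surface is log isomorphic to one of C0--C3.
Otherwise this set is finite.
\end{thm}

The hard case is C2. In \cite{CZ} it is treated by contracting
$D_2+\dots+D_n$ and applying the theorem of Keel and McKernan \cite{KM} to get
families of rational curves on a log del Pezzo surface. The points where these
curves meet the boundary are then merged one at a time, through an analysis of
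degenerating stable maps. We replace all of this, together with the separate
arguments for C1 and C3, by one elementary construction. It also gives a little
more, since the curves it produces are smooth in the interior.

\begin{thm}\label{THMLINES}
Let $(X,D)$ be an anticanonical pair with $D$ singular. Assume that
\begin{equation}\label{ESTAR}
D-D_1\text{ is zero or negative semidefinite for some component }D_1.
\end{equation}
Then $X\backslash D$ contains infinitely many closed curves isomorphic to $\A^1$.
\end{thm}

Here is the idea. We reduce to a boundary with two adjacent components of square
$0$ and all others of square at most $-2$. Elementary transformations push the
two zeros around the cycle indefinitely, without touching the interior. Each
surface met on the way has a $(-1)$-curve, which is an affine line in the
interior. As the zeros move on, the intersection number of this line with one of
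them is a nonconstant convex function of the number of steps. So the lines have
unbounded degrees.

In \S\ref{SECFORMS} we set up the elementary transformations and prove
Theorem \ref{THMFORMS}. Countability and the case C0 occupy \S\ref{SECSMOOTH}.
Theorems \ref{THMLINES} and \ref{THMMAIN} are proved in \S\ref{SECMAIN}.
Nothing beyond textbook algebraic geometry is assumed.

\subsection{Remarks on earlier work}

The easier parts of the proof come from \cite{CZ} and are included to keep the
paper self-contained. Theorem \ref{THMFORMS} and the rigidity
Lemma \ref{LEMRIGID} are proved essentially as there. For C0 we use their
sections of a ruling and their triple cover, which adapt an argument of G.~Xu,
but we do without their estimate on torsion orders. For C4 we use their cycle of
length four, with Riemann--Roch in place of \cite[Lemma 4.1]{CZ}. The reduction
in \S\ref{SSECREDUCE} is akin to \cite[Lemma 4.3]{CZ}, and pivots that travel
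along the cycle already appear, as a preparatory step, in
\cite[Proposition 4.7]{CZ}.

Moving a pair of zeros is a familiar operation on weighted graphs; see Flenner,
Kaliman and Zaidenberg \cite{FKZ}, from whom we borrow the words ``standard'' and
``shift''. The closest precedent for our use of it concerns an irreducible nodal
boundary. Orevkov \cite{O} obtained cuspidal plane curves by iterating an
automorphism, found earlier by Yoshihara \cite{Y}, of the complement of a nodal
cubic. McDuff and Siegel \cite{MS1} and Koll\'ar \cite{K} extended this to other
del Pezzo surfaces and computed the growth of the degrees. Curves that become
$(-1)$-curves after blowing up nodes are related to cluster variables in
\cite{MS2}, under a genericity assumption; see also Mandel's classification
\cite{M} up to deformation. What we add is that the single inequality
\eqref{ECONVEX} accounts for all of C1--C3, with no genericity assumption, toric
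model or automorphism.

\subsection*{Convention and terminology}

The ground field is algebraically closed of characteristic $0$. We identify a
closed curve in $X\backslash D$ with its closure in $X$. An {\em $\A^1$ curve} is
an integral curve $C\not\subset D$ with normalization $\nu:\PP^1\to C$ such that
$\nu^{-1}(D)$ has at most one point. One may prefer to require exactly one point.
All the curves we construct meet $D$, so Theorem \ref{THMMAIN} is proved under
both readings. If $C\backslash D\cong\A^1$, we call $C$ an {\em affine line}.

We use the following facts on a smooth projective rational surface $X$ (see
\cite{B}). If $X\not\cong\PP^2$, it has a birational morphism to a Hirzebruch
surface $\BF_e$. In particular, if $X$ has no $(-1)$-curve, then $K_X^2\ge8$ and
$X$ has at most one curve of negative square. A smooth rational curve of square
$0$ is a fiber of a ruling $X\to\PP^1$, and every singular fiber of a ruling
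contains a $(-1)$-curve.

Let $(X,D)$ be an anticanonical pair. Since $h^1(K_X)=0$, the curve $D$ is
connected. By adjunction it is smooth of genus one, rational with one node, or a
cycle of smooth rational curves. A $(-1)$-curve $E\not\subset D$ has
$E\cdot D=1$, so it is an affine line through a smooth point of $D$. Contracting
any $(-1)$-curve, and taking the image of $D$, gives another anticanonical pair.
As in \cite{CZ}, this is a {\em canonical blowdown} if the curve lies in $D$. Its
inverse, the blowup of a node with the reduced preimage as boundary, is a
{\em canonical blowup}. Both are log isomorphisms.

\section{Proof of Theorem \ref{THMFORMS}}\label{SECFORMS}

Let $P,F,Q$ be three distinct consecutive components of $D$, with $F^2=0$. The
{\em pivot along $(P,F,Q)$} blows up $P\cap F$ and then contracts the proper
transform of $F$. The exceptional curve takes over the place and the name of $F$,
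and again has square $0$. The square of $P$ drops by one, that of $Q$ rises by
one, and the other squares stay the same. The inverse is the pivot along
$(Q,F,P)$.

We record the effect on an integral curve $C\not\subset D$, marking curves on the
new surface with a prime. If $C$ has multiplicity $\mu\ge0$ at $P\cap F$, then
after the blowup it meets the curve to be contracted $C\cdot F-\mu$ times. Thus
$C'\cdot P'=C\cdot P-\mu$ and $C'\cdot Q'=C\cdot Q+C\cdot F-\mu$, and
\begin{equation}\label{EPIVOT}
C'\cdot F'=C\cdot F,\qquad C'\cdot(Q'-P')=C\cdot(Q-P)+C\cdot F.
\end{equation}
The intersection numbers with the remaining components do not change.

\begin{proof}[Proof of Theorem \ref{THMFORMS}]
Use canonical blowups and blowdowns to make the number $n$ of components as small
as possible. If $n=1$, we are in C0 or C1. If $n\ge2$, no $\lambda_i$ equals
$-1$. For $n=2$ this leaves, up to order, exactly C2, C3 and C4.

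Let $n\ge3$. No $\lambda_i$ is $0$, or else pivots would turn a neighbor of $D_i$
into a $(-1)$-curve. Suppose $\lambda_i,\lambda_j>0$ with $i\ne j$. The Hodge
index theorem gives $1\le\lambda_i\lambda_j\le(D_i\cdot D_j)^2\le1$, and its
equality case shows that $D_i-D_j$ is numerically trivial. As $X$ is rational,
$D_i-D_j$ is the divisor of a function $h$. This is a nonconstant unit on the
interior, so $dh/h$ is a nonzero logarithmic $1$-form on the original pair, a
contradiction. Hence at most one $\lambda_i$ is positive, and we are in C2.
\end{proof}

\section{Rigidity and the smooth boundary case}\label{SECSMOOTH}

\begin{lem}\label{LEMRIGID}
An anticanonical pair has only finitely many $\A^1$ curves of any given degree
with respect to an ample divisor.
\end{lem}

\begin{proof}
The morphisms $u:\PP^1\to X$ of a given degree with
$u^{-1}(D)\subset\{\infty\}$ form a constructible subset of a scheme of finite
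type. If they have infinitely many images, some irreducible curve in this subset
contains two morphisms with different images. Its normalization $T$ gives a
dominant morphism $\phi:Y=\PP^1\times T\to X$ with
$\phi^{-1}(D)\subset\Gamma=\{\infty\}\times T$. A generator of
$H^0(K_X+D)$ is a logarithmic $2$-form, so it pulls back to a nonzero section of
$K_Y+\Gamma$. This is absurd, because $K_Y+\Gamma$ has degree $-1$ on every
$\PP^1\times\{t\}$.
\end{proof}

\begin{prop}\label{PROPSMOOTH}
An anticanonical pair $(X,D)$ with $D$ smooth has infinitely many $\A^1$ curves
meeting $D$.
\end{prop}

\begin{proof}
Suppose first that there is a birational morphism $g:X\to\BF_e$. Then
$\ol D=g(D)$ is a smooth anticanonical curve, and it contains all the points blown
up by $g$. Let $\Sigma\subset\ol D$ be the finite set formed by these points and
the ramification points of the double cover $\ol D\to\PP^1$.

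Let $S$ be a section and $F$ a fiber of $\BF_e$. Take $L=S+kF$ ample and so large
that $a=L\cdot\ol D$ satisfies $a^2>|\Sigma|$. There are $a^2$ points $p\in\ol D$
with $\CO_{\ol D}(ap)\cong\CO_{\ol D}(L)$; pick one outside $\Sigma$. Since
$H^1(L-\ol D)=H^1(K_{\BF_e}+L)=0$, some $C\in|L|$ cuts out the divisor $ap$ on
$\ol D$. Now $C$ is a section plus fibers, and no fiber meets $\ol D$ at $p$
alone. So $C$ is a section, hence an affine line, and it misses the points blown
up by $g$. Letting $k$ grow, we get infinitely many affine lines on $(X,D)$.

It remains to consider $X=\PP^2$ and $D=\{f(x,y,z)=0\}$. The case just treated
applies to the smooth cubic surface $Y=\{w^3=f\}$ with boundary $H=\{w=0\}$. The
triple cover $Y\backslash H\to\PP^2\backslash D$ is finite. It therefore maps
affine lines onto curves normalized by $\A^1$, at most three onto each.
\end{proof}

\section{Proof of Theorem \ref{THMMAIN}}\label{SECMAIN}

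\subsection{Finitely many $\A^1$ curves in case C4}

\begin{prop}\label{PROPFINITE}
A pair in case C4 has only finitely many $\A^1$ curves.
\end{prop}

\begin{proof}
After blowing up both nodes, $D$ is a cycle of type
$(\lambda_1-2,-1,\lambda_2-2,-1)$, with all entries at least $-1$. Let $N$ be one
of the four sums of two adjacent components. Then $N^2\ge0$, $N\cdot D=N^2+2$ and
$h^2(N)=h^0(-D-N)=0$, so Riemann--Roch gives $h^0(N)\ge N^2+2\ge2$.

An $\A^1$ curve $C$ meets $D$ in at most one point, so $C\cdot N=0$ for one of
these $N$. Some member of $|N|$ passes through a point of $C$, and it must then
contain $C$. This bounds the degree of $C$, and Lemma \ref{LEMRIGID} applies.
\end{proof}

\subsection{Infinitely many $\A^1$ curves on standard pairs}

We first put the desired conclusion in a form that survives blowing up. An affine
line $C$ has a single branch at infinity. If this branch is centered at a node of
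$D$, let $a,b$ be its intersection multiplicities with the two branches of $D$.
Otherwise let $(a,b)=(C\cdot D,0)$. In both cases $C\cdot D=a+b$.

\begin{defn}
The affine line $C$ is {\em primitive} if $\gcd(a,b)=1$. An anticanonical pair is
{\em rich} if it has primitive affine lines with $C\cdot D$ arbitrarily large.
\end{defn}

For example, every $(-1)$-curve not contained in $D$ is a primitive affine line.

\begin{lem}\label{LEMLIFT}
Let $f:(X,D)\to(\ol X,\ol D)$ be the contraction of a $(-1)$-curve $E$.
\begin{enumerate}
\item If $E\subset D$, then the primitive affine lines of the two pairs
correspond, and one pair is rich if and only if the other is.
\item If $E\not\subset D$ and $(\ol X,\ol D)$ is rich, then so is $(X,D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Nothing changes for an affine line $\ol C$ that misses $f(E)$. In (1), if $\ol C$
passes through the node $f(E)$ with multiplicities $a\ge b$, then its proper
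transform $C$ has multiplicities $a-b$ and $b$. The gcd is the same, and
$C\cdot D\le\ol C\cdot\ol D\le2\,C\cdot D$. In (2), a primitive $\ol C$ with
$\ol C\cdot\ol D>1$ meets $\ol D$ only at a node. So it misses $f(E)$, which is a
smooth point of $\ol D$.
\end{proof}

Call an anticanonical pair {\em standard} if, in cyclic order,
\[
D=A+B+G_1+\dots+G_m,\qquad m\ge1,\quad A^2=B^2=0,\quad G_i^2\le-2.
\]
The next proposition is the heart of the paper.

\begin{prop}\label{PROPSTANDARD}
Every standard pair $(X,D)$ is rich.
\end{prop}

\begin{proof}
{\em Step 1: a $(-1)$-curve.} The rulings $|A|$ and $|B|$ define a morphism
$X\to\PP^1\times\PP^1$ of degree $A\cdot B=1$. It is not an isomorphism, since
$G_1^2<0$, so it contracts a $(-1)$-curve $E$. No component of $D$ has square
$-1$. Thus every standard pair has a primitive affine line $E$ with
\begin{equation}\label{ESEED}
E\cdot A=E\cdot B=0\quad\text{and}\quad E\cdot G_i=1\text{ for some }i.
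\end{equation}

{\em Step 2: the shift.} Put $w=-G_1^2\ge2$ and pivot $w$ times along
$(A,B,G_1)$. The squares of these three curves change from $(0,0,-w)$ to
$(-w,0,0)$. So the new pair $(X',D')$ is standard once we rename
\[
B,\ G_1,\ G_2,\dots,G_m,\ A\qquad\text{as}\qquad
A',\ B',\ G'_1,\dots,G'_{m-1},\ G'_m.
\]
We call it the {\em shift} of $(X,D)$. The same operation with the cycle read
backwards is its inverse, so every standard pair is the shift of a standard pair.

For an integral curve $C\not\subset D$ we have $C'\cdot G'_l=C\cdot G_{l+1}$ when
$l<m$, and \eqref{EPIVOT} gives
\[
C'\cdot A'=C\cdot B,\qquad
C'\cdot(B'-G'_m)=C\cdot(G_1-A)+w\,C\cdot B.
\]
Since $w\ge2$, $C\cdot B\ge0$ and $C'\cdot G'_m\ge0$, it follows that
\begin{equation}\label{ECONVEX}
C'\cdot(B'-A')\ \ge\ C\cdot(B-A)+C\cdot G_1.
\end{equation}

{\em Step 3: growth.} Given $k>m$, choose a sequence of $k$ shifts ending at the
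given pair:
\[
(X^{(0)},D^{(0)})\dashrightarrow\dots\dashrightarrow(X^{(k)},D^{(k)})=(X,D).
\]
Take $E\subset X^{(0)}$ and $i\le m$ as in \eqref{ESEED}. Let $E^{(j)}$ be the
proper transform of $E$ on $X^{(j)}$, and put
\[
d_j=E^{(j)}\cdot A^{(j)},\qquad \delta_j=E^{(j)}\cdot(B^{(j)}-A^{(j)}).
\]
Then $d_0=\delta_0=0$ and $d_{j+1}=d_j+\delta_j$. By \eqref{ECONVEX}, the
sequence $\delta_j$ is nondecreasing. Moreover $E^{(i-1)}\cdot G_1^{(i-1)}=1$, so
\eqref{ECONVEX} also gives $\delta_i\ge1$. Hence
\[
E^{(k)}\cdot D\ \ge\ d_k=\delta_0+\dots+\delta_{k-1}\ \ge\ k-m.
\]
By Lemma \ref{LEMLIFT}(1), $E^{(k)}$ is a primitive affine line on $(X,D)$. As
$k$ is arbitrary, $(X,D)$ is rich.
\end{proof}

\subsection{Infinitely many $\A^1$ curves in cases C1--C3}\label{SSECREDUCE}

Recall that a reduced curve $Z=\sum Z_i$ is negative semidefinite if
$Z\cdot Z_i\le0$ for all $i$, because
\begin{equation}\label{ESEMI}
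\Big(\sum_i x_iZ_i\Big)^2
=\sum_i x_i^2\,Z\cdot Z_i-\sum_{i<j}(x_i-x_j)^2\,Z_i\cdot Z_j.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THMLINES}]
We show that $(X,D)$ is rich. By Lemma \ref{LEMLIFT} and
Proposition \ref{PROPSTANDARD}, it is enough to reach a standard pair by
contractions of $(-1)$-curves and canonical blowups.

Suppose that $D-D_j$ is zero or negative semidefinite. If a $(-1)$-curve is
contained in $D-D_j$ or disjoint from it, then contracting that curve preserves
\eqref{ESTAR}. After finitely many such contractions we may assume:
\begin{enumerate}
\item[($*$)] whenever $D-D_j$ is zero or negative semidefinite, no $(-1)$-curve
is contained in $D-D_j$ or disjoint from it.
\end{enumerate}
Choose $D_1$ as in \eqref{ESTAR}. There are three cases.

{\em (a) $n=1$.} By ($*$) there is no $(-1)$-curve, so $D^2\ge8$. Blowing up the
node gives a boundary of type $(D^2-4,-1)$.

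{\em (b) $n=2$ and a component has square $0$.} Renumber so that $\lambda_2=0$.
By ($*$) the ruling $|D_2|$ has no singular fiber. Hence $D^2=K_X^2=8$, and the
type is $(4,0)$.

{\em (c) All other cases.} Here $\lambda_i\le-2$ for $i\ge2$. Indeed,
$\lambda_i\le0$ by \eqref{ESTAR} and $\lambda_i\ne-1$ by ($*$). If $\lambda_i=0$,
then $n\ge3$ and $D_i$ meets another component of $D-D_1$, against
semidefiniteness.

We claim that $\lambda_1\ge0$ in this case. If $\lambda_1=-1$, then the chain
$D-D_2$ has the $(-1)$-curve $D_1$ at one end. It is negative semidefinite by
\eqref{ESEMI}, contrary to ($*$). If $\lambda_1\le-2$, then every $D-D_j$ is
negative semidefinite by \eqref{ESEMI}. Having two negative curves, $X$ has a
$(-1)$-curve. This curve is not in $D$ and meets only one $D_j$, again contrary
to ($*$).

In all three cases we have arrived at a cycle with
\[
n=2,\ \ \lambda_1>0\ge\lambda_2,\qquad\text{or}\qquad
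n\ge3,\ \ \lambda_1\ge0,\ \ \lambda_2,\dots,\lambda_n\le-2.
\]
If $\lambda_1>0$, perform $\lambda_1$ canonical blowups, the first at a point of
$D_1\cap D_n$ and each later one at the point where $D_1$ meets the newest
exceptional curve. The type becomes
\[
(0,\lambda_2,\dots,\lambda_{n-1},\lambda_n-1,
\underbrace{-2,\dots,-2}_{\lambda_1-1},-1).
\]
Whether or not we had to blow up, there are now at least three components,
$D_1^2=0$, the squares of the two neighbors of $D_1$ add up to at most $-2$, and
every other square is at most $-2$. Pivot at $D_1$ until one neighbor has square
$0$. The other then has square at most $-2$, and the pair is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMMAIN}]
The set of $\A^1$ curves depends only on the interior, and it is at most
countable by Lemma \ref{LEMRIGID}. It is infinite in case C0 by
Proposition \ref{PROPSMOOTH}. It is infinite in cases C1, C2 and C3 by
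Theorem \ref{THMLINES}, since $D-D_1$ is respectively zero, a chain of curves of
square at most $-2$, or one curve of square $0$. A surface that is log isomorphic
to none of C0--C3 is log isomorphic to one in C4, by Theorem \ref{THMFORMS}. It
then has finitely many $\A^1$ curves by Proposition \ref{PROPFINITE}.
\end{proof}

\end{document}
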